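\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\A{\mathbf A}
\newcommand\B{\mathbf B}
\newcommand\E{\mathbf E}
\newcommand\D{\mathrm D}
\newcommand\Dst{\mathrm D_{\mathrm{st}}}
\newcommand\NN{\mathcal N}
\newcommand\MM{\mathcal M}
\newcommand\RR{\mathcal R}
\newcommand\OO{\mathcal O}
\newcommand\LL{\mathcal L}
\newcommand\FF{\mathcal F}
\newcommand\CC{\mathcal C}
\newcommand\fB{\mathfrak B}
\newcommand\pp{\mathfrak p}
\DeclareMathOperator\Fil{Fil}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
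\DeclareMathOperator\Frac{Frac}

\title[Logarithmic Wach modules]{Semi-stable representations and their logarithmic Wach modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F80}
\keywords{$p$-adic representations, $(\varphi,\Gamma)$-modules, semi-stable representations, Wach modules}

\begin{document}

\begin{abstract}
We attach a Wach module to every lattice in an absolutely semi-stable representation, with no transversality hypothesis. It is a canonical $\Gamma$-stable lattice over $W(k)[[X]]$ in the usual $(\varphi,\Gamma)$-module. The action of $\Gamma$ modulo $X$ gives the monodromy, and Frobenius has a logarithmic singularity. We obtain an equivalence of categories, valid also over tamely ramified fields. We then determine the representations which have a $\varphi$-stable Wach module over an arbitrary Galois extension. This shows that $\varphi$-stability has to be given up.
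\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation}
Throughout, $p$ is any prime, $k$ is a perfect field of characteristic $p$, and $K$ is a finite totally ramified extension of $F=W(k)[1/p]$. Choose a compatible system $\varepsilon=(\zeta_{p^m})_m$ of primitive $p^m$-th roots of unity. Put $F_m=F(\zeta_{p^m})$, $K_m=K(\zeta_{p^m})$ and $K_\infty=\bigcup K_m$. We write $G_K$ and $H_K$ for the absolute Galois groups of $K$ and $K_\infty$, $\Gamma=G_K/H_K$, and $\chi$ for the cyclotomic character. We take $\log p=0$. All $\Z_p$-representations are free of finite rank.

The rings $\A$, $\A^+$, $\A_K$, $\E_K=\A_K/p$, and $\B$, $\B^+$, $\B_K$ are those of Fontaine \cite{Fon90}, in the notation of \cite[\S2]{TR12}. The $(\varphi,\Gamma)$-module of $T$ is $\D(T)=(\A\otimes T)^{H_K}$. We put
\[X=[\varepsilon]-1,\qquad t=\log(1+X),\qquad q=\varphi(X)/X,\]
so that $\A_F^+=W(k)[[X]]$ and $\B_F^+=\A_F^+[1/p]$.

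\subsection{Wach modules and semi-stable representations}
Suppose for now that $K=F$. By the work of Wach \cite{Wac96}, Colmez \cite{Col99} and Berger \cite{Ber04}, crystalline representations are recognized by a canonical $\A_K^+$-lattice in their $(\varphi,\Gamma)$-module. This lattice is the Wach module, and its reduction modulo $X$ gives $\D_{\mathrm{cris}}$.

Tavares Ribeiro \cite{TR12} extended the rational theory to the \emph{naive} semi-stable representations, those for which $N\Fil^i\subset\Fil^{i-1}$. His module is stable under $\varphi$ and lies in $(\B^+\otimes V)^{G_L}$, where $L=K_\infty(p^{1/p^\infty})$. The monodromy comes from $\Gal(L/K_\infty)$.

We remove the transversality hypothesis, dispense with $L$, and work integrally. The next two statements follow from Theorems \ref{main}, \ref{monodromy} and \ref{filtered}.

\begin{thm}\label{A}
Let $T$ be a $\Z_p$-representation of rank $d$. Then $V=T[1/p]$ is semi-stable if and only if $\D(T)$ is spanned by a $\Gamma$-stable free $\A_K^+$-submodule $\NN$ of rank $d$ such that:
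\begin{enumerate}
\item $\Gamma$ acts unipotently on $\NN/X\NN$;
\item the expansion $K_1((t))\otimes\NN$ of $\NN$ at $X=\zeta_p-1$ has a basis fixed by $\Gamma$;
\item the matrix of $\varphi$ in a basis of $\NN$, and its inverse, converge on the annulus $|\zeta_p-1|<|X|<1$.
\end{enumerate}
The module $\NN=\NN(T)$ is then unique. The functor $T\mapsto\NN(T)$ is a tensor equivalence from lattices in semi-stable representations to modules with these properties.
\end{thm}

For odd $p$, condition (2) amounts to one congruence modulo a power of $q$ (Lemma \ref{congruence}).

\begin{thm}\label{B}
Let $V$ be semi-stable and $\NN(V)=\NN(T)[1/p]$. The matrix of $\varphi$ is, in a unique way, a polynomial in
\[\LL=\frac1p\log\frac{\varphi(X)}{X^p}\]
with coefficients meromorphic on the open unit disc. Let $\varphi_0$ be obtained from $\varphi$ by replacing $\LL$ with $-\log X$. Equip $\NN(V)/X\NN(V)$ with the reduction of $\varphi_0$ modulo $(X,\log X)$, with $N=\frac{p}{p-1}\frac{\log\gamma}{\log\chi(\gamma)}$ for $\gamma\in\Gamma$ of infinite order, and with the images of
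\[\Fil^i\NN(V)=\{x\in\NN(V):\ \varphi_0(x)\text{ has order}\ge i\text{ at }X=\zeta_p-1\}.\]
Then $\Dst(V)\simeq\NN(V)/X\NN(V)$ as filtered $(\varphi,N)$-modules. If $V$ is crystalline, $\NN(T)$ is Berger's Wach module.
\end{thm}

Because we do not ask $\varphi$ to preserve the coefficient ring, ramification is allowed. We prove the equivalence for every $K$ such that $K_n/F_n$ is tamely ramified for some $n$. We do not treat the remaining wildly ramified fields, for which we do not know a suitable $\Gamma$-stable power series ring in $\A_K$.

One might hope to keep $\varphi$-stability by enlarging the extension $L$ of \cite{TR12}. Our last result determines what this can achieve, even with $L=\overline K$ and modules of any finite rank. Say that a representation is \emph{of Tate type} if it has a finite decreasing filtration by subrepresentations on whose $j$-th graded piece $G_K$ acts by $\chi^j$.

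\begin{thm}\label{C}
For a $p$-adic representation $V$ of $G_K$, with $K=F$, the following are equivalent.
\begin{enumerate}[(i)]
\item Some finitely generated $\B_K^+$-submodule $\NN$ of $\B^+\otimes V$ spans $\B\otimes V$ and is stable under $\varphi$ and $G_K$, with $G_K$ acting on $\NN/X\NN$ by a power of $\chi$.
\item $V$ is a quotient of $V_1\otimes V_2$, with $V_1$ crystalline and $V_2$ of Tate type.
\end{enumerate}
If $k$ is finite, stability under $\varphi$ can be omitted from (i).
\end{thm}

In particular, no irreducible non-crystalline representation satisfies (i).

Lattices in semi-stable representations have been classified for all $K$ by means of the Kummer tower \cite{Liu10,Gao23} and of log prismatic $F$-crystals \cite{DL}. In those theories the Galois action, or the descent datum, is defined only after extending scalars beyond the power series ring. On the cyclotomic side, Kisin and Ren \cite{KR09} treat crystalline representations for $K\subset F_\infty$. Watanabe \cite{Wat} treats them for all $K$ over the non-noetherian ring $\widetilde\A_K^+$, and announces a semi-stable analogue. The logarithmic theory of Abhinandan and Benois \cite{AB} concerns horizontal divisors and does not involve the operator $N$ of the base field.

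Our starting point is Berger's description \cite{Ber02,Ber08} of the $(\varphi,\Gamma)$-module of $V$ over the Robba ring in terms of $\Dst(V)$ and $\log X$; see also \cite{Ben11} in rank two. We exploit the fact that $(\gamma-1)\log X$ is analytic on the whole disc, although $(\varphi-p)\log X$ is not. Berger's module therefore extends to the disc as a $\Gamma$-module. We pass to bounded coefficients by Kedlaya's factorization, as Kisin does in \cite{Kis06}. The converse and the uniqueness rest on Christol's transfer theorem.

\section{Fontaine's theory}

In this section and the next we fix $n\ge1$ such that $K_n/F_n$ is tamely ramified. If $K/F$ is tame, we take $n=1$.

\subsection{$(\varphi,\Gamma)$-modules}
Let $k'$ be the residue field of $K_n$, let $F'=W(k')[1/p]$, and let $e=[K_n:F'(\zeta_{p^n})]$, which is prime to $p$. For $m\ge n$, the extension $K_m/K_n$ is totally ramified of degree $p^{m-n}$. Hence the inertia subgroup $\Gamma^0$ of $\Gamma$ satisfies $\Gamma/\Gamma^0=\Gal(F'/F)$, and $\E_K$ is totally ramified of degree $e$ over $k'((X))$.

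By Hensel's lemma there are $\pi\in\A_K$ and a Teichm\"uller unit $c\in W(k')$ with $\pi^e=cX$. Put
\[S=W(k')[[\pi]].\]
Then $\A_K$ is the $p$-adic completion of $S[1/\pi]$. If $K=F$ we take $\pi=X$, so that $S=\A_K^+$. Uniqueness in Hensel's lemma gives
\[\gamma(\pi)\in\pi S^\times\quad(\gamma\in\Gamma),\qquad \varphi(\pi)=\pi^p\bigl(\varphi(X)/X^p\bigr)^{1/e}.\]
In particular $\Gamma$ preserves $S$.

Let $\RR^+$ be the ring of analytic functions on the disc $|\pi|<1$ over $F'$. Let $\RR$ be the Robba ring, $\B_K^\dagger\subset\RR$ the field of bounded elements, and $\A_K^\dagger=\A_K\cap\B_K^\dagger$. We have $\RR^+\cap\A_K^\dagger=S$. Write $\CC_m$ for the annulus $|\zeta_{p^m}-1|<|X|<1$ of this disc. On $\CC_1$ we have $|\varphi(X)/X^p-1|<1$. So $\LL$ and all $\varphi(f)$, for $f\in\RR^+$, are analytic on $\CC_1$.

\begin{thm}[Fontaine \cite{Fon90}, Cherbonnier--Colmez \cite{CC98}]\label{CC}
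The functor $\D$ is a tensor equivalence from $\Z_p$-representations to \'etale $(\varphi,\Gamma)$-modules over $\A_K$. Extension of scalars from $\A_K^\dagger$ to $\A_K$ is an equivalence on \'etale $(\varphi,\Gamma)$-modules.
\end{thm}

We write $\D^\dagger(T)\subset\D(T)$ for the resulting $\A_K^\dagger$-module.

\subsection{$p$-adic Hodge theory}
Put $\lambda=t/X$ and $q_m=\varphi^{m-1}(q)$ for $m\ge1$. Up to a unit, $q_m$ is an Eisenstein polynomial in $\pi$, so it defines one point $\pp_m$ of the disc. The $\pp_m$ are the zeros of $\lambda$, and these zeros are simple.

Let $\OO_m$ be the completed local ring at $\pp_m$; it has uniformizer $t$. The group $\Gamma$ acts on $\OO_m$, and acts on its residue field through a finite quotient. Looking at leading coefficients gives $\OO_m[1/t]^\Gamma\subset\OO_m$. Frobenius induces faithfully flat maps $\varphi:\OO_m\to\OO_{m+1}$ with $\varphi(t)=pt$. For a module $M$ over $S$ or $\RR^+$ we put $M_m=\OO_m\otimes M$.

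For large $m$ there are $\Gamma$-equivariant isomorphisms $\iota_m:\OO_m\to K_m[[t]]$ with $\iota_m(X)=\zeta_{p^m}\exp(t/p^m)-1$ and $\iota_{m+1}\circ\varphi=\iota_m$. They induce $\varphi^{-m}$ on $F'$ (see \cite[\S I.2]{Ber08}). The formula $\iota_m=\iota_{m'}\circ\varphi^{m'-m}$ extends these isomorphisms to all $m\ge n$. Indeed, it sends the coefficient field of $\OO_m$ to a subextension of $K_{m'}/F'(\zeta_{p^m})$ of degree $e$. This must be the maximal tame subextension, which is $K_m$.

Let $\ell=\log X$ be a variable over $\RR$, with
\[\gamma(\ell)=\ell+\log\frac{\gamma(X)}X,\qquad\varphi(\ell)=p(\ell+\LL).\]
The function $\log(\gamma(X)/X)$ lies in $\RR^+$ and takes the value $\log\chi(\gamma)$ at $\pi=0$. We expand $\ell$ at $\pp_m$ as the logarithm of the unit $X\in\OO_m$. These expansions commute with $\Gamma$ and $\varphi$.

For a filtered $(\varphi,N)$-module $D$ over $K$, define $\Gamma$-stable lattices in $\OO_m[1/t]\otimes_FD$ by
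\[\FF_m=\begin{cases}\OO_m\otimes_FD&\text{if }1\le m<n,\\
(\iota_m\otimes\varphi^{-m})^{-1}\Fil^0\bigl(K_m((t))\otimes_KD_K\bigr)&\text{if }m\ge n.\end{cases}\]
For $m\ge n$, the lattice $\FF_{m+1}$ is generated by $\varphi(\FF_m)$.

\begin{thm}[Berger {\cite[Th\'eor\`eme 3.6, Proposition 3.7]{Ber02}, \cite[Th\'eor\`eme C, \S II.2]{Ber08}}]\label{Berger}
For any $V=T[1/p]$ we have
\[\Dst(V)=\bigl(\RR[\ell,1/t]\otimes\D^\dagger(T)\bigr)^\Gamma,\]
compatibly with $\varphi$ and with $N=-\frac p{p-1}\frac d{d\ell}$. If $V$ is semi-stable and $D=\Dst(V)$, then
\[\RR[\ell,1/t]\otimes_FD=\RR[\ell,1/t]\otimes\D^\dagger(T),\]
and any basis of $\D^\dagger(T)$ expands to a basis of $\FF_m$ for all large $m$.
\end{thm}

\subsection{Modules on the disc}
The three lemmas below are known. We state them in the form we need.

\begin{lem}\label{modif}
Let $M$ be a free $\RR^+$-module of rank $d$. For $m\ge1$, let $\Lambda_m$ be $\OO_m$-lattices with $t^hM_m\subset\Lambda_m\subset t^{-h}M_m$, where $h$ is independent of $m$. Then
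\[M'=\{x\in M[1/\lambda]:\ x\in\Lambda_m\text{ for all }m\}\]
is free of rank $d$, with $M'[1/\lambda]=M[1/\lambda]$ and $M'_m=\Lambda_m$.
\end{lem}
\begin{proof}
A closed subdisc contains only finitely many $\pp_m$. So the conditions define a coherent subsheaf of $\lambda^{-h}M$ containing $\lambda^hM$, with completed stalks $\Lambda_m$. It is a vector bundle. Vector bundles on the open disc over a discretely valued field are free \cite{Laz62}.
\end{proof}

\begin{lem}\label{glue}
Let $\MM$ and $\mathcal D$ be free modules of rank $d$ over $\RR^+$ and $\A_K^\dagger$, with an identification $\RR\otimes\MM=\RR\otimes\mathcal D$. Then $\MM\cap\mathcal D$ is free of rank $d$ over $S$, and it spans both $\MM$ and $\mathcal D$.
\end{lem}
\begin{proof}
We have $\GL_d(\RR)=\GL_d(\RR^+)\GL_d(\B_K^\dagger)$ by \cite[Proposition 6.5]{Ked04}; compare \cite[Lemma 1.3.13]{Kis06}. So $\MM$ and $\mathcal D[1/p]$ have a common basis, and their intersection is the $S[1/p]$-span $M$ of this basis.

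The field $\Frac S$ is $p$-adically dense in $\B_K^\dagger$. Hence $\Lambda=(\Frac S\otimes M)\cap\mathcal D$ is an $S_{(p)}$-lattice which spans $\mathcal D$. Thus $\MM\cap\mathcal D=M\cap\Lambda$ is a reflexive $S$-lattice with localizations $M$ and $\Lambda$. It is free because $S$ is regular local of dimension two.
\end{proof}

The next lemma is a case of Christol's transfer theorem \cite[\S13.7]{Ked10}. We include the short argument available for nilpotent residues.

\begin{lem}\label{transfer}
Let $M$ be a free $\RR^+$-module of rank $d$ with a derivation $\delta$ over $\pi\frac d{d\pi}$. Suppose that $\delta$ is nilpotent on $M/\pi M$, and that the differential module $\RR\otimes M$ has a Frobenius structure. Then $M^0=\ker(\delta^d)$ satisfies $M=\RR^+\otimes_{F'}M^0$.
\end{lem}
\begin{proof}
Fix a basis of $M$, and let $\|\cdot\|_\rho$ be the corresponding Gauss norm at radius $\rho$. A differential module over $\RR$ with a Frobenius structure is solvable at $1$ \cite[Theorem 17.2.1]{Ked10}. Since $\binom\delta j=\pi^j(\pi^{-1}\delta)^j/j!$, this says the following. For each $\eta>1$ and each $\rho$ close enough to $1$, there is $C$ with $\|\binom\delta j\|_\rho\le C\eta^j$ for all $j$. Put
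\[Q_r(Z)=\prod_{i=1}^r\Bigl(1-\frac Zi\Bigr)^d=\Bigl(\sum_{j=0}^r(-1)^j\binom Zj\Bigr)^d.\]
Then $\|Q_r(\delta)\|_\rho\le C^d\eta^{rd}$.

Let $\widehat M=F'[[\pi]]\otimes M$, and let $\widehat M^0$ be the kernel of $\delta^d$ on it. The only eigenvalue of $\delta$ on $\pi^iM/\pi^{i+1}M$ is $i$. Hence $\widehat M^0\simeq M/\pi M$ and $\widehat M=\prod_{i\ge0}\pi^i\widehat M^0$. The operator $Q_r(\delta)$ kills $\pi^i\widehat M^0$ for $1\le i\le r$.

Take $v\in\widehat M^0$. Let $w_r\in M$ be the vector with constant coordinates congruent to $Q_r(\delta)^{-1}v$ modulo $\pi$. The coefficient of $Z^j$ in $Q_r(Z)^{-1}$ has absolute value at most $r^j$, so $\|w_r\|_\rho=O(r^d)$. Moreover $Q_r(\delta)w_r\equiv v\pmod{\pi^{r+1}}$. The coefficient of $\pi^r$ in $v$ is therefore $O(r^d\eta^{rd}\rho^{-r})$. Letting $\eta$ and $\rho$ tend to $1$ gives $v\in M$, so $M^0=\widehat M^0$.

The determinant $\Delta\in\RR^+$ of a basis of $M^0$ satisfies $\Delta(0)\ne0$ and $\pi\Delta'\in\Delta\RR^+$. So it has no zero and is a unit.
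\end{proof}

\section{Wach modules}

\subsection{Definition and the absolutely crystalline case}

\begin{dfn}
A \emph{logarithmic Wach module} is a finite free $S$-module $\NN$, together with a structure of \'etale $(\varphi,\Gamma)$-module on $\A_K\otimes_S\NN$, such that $\Gamma$ preserves $\NN$ and:
\begin{enumerate}
\item[(W1)] $\Gamma^0$ acts unipotently on $\NN/\pi\NN$;
\item[(W2)] $\NN_n[1/t]$ has a basis fixed by $\Gamma$, and so has $\NN_m$ for $1\le m<n$;
\item[(W3)] the matrix $P$ of $\varphi$ in a basis of $\NN$, and its inverse, converge on $\CC_n$.
\end{enumerate}
Morphisms are the $S$-linear maps which commute with $\varphi$ and $\Gamma$ over $\A_K$. If $\A_K\otimes\NN=\D(T)$, we call $\NN$ a logarithmic Wach module \emph{in} $\D(T)$.
\end{dfn}

These conditions do not depend on the basis, and they are stable under tensor products and duals. For $K=F$ they are those of Theorem \ref{A}.

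\begin{lem}\label{congruence}
Suppose that $p^n>2$, and let $\gamma$ topologically generate $\Gal(K_\infty/K_n)$. Then $\NN_n[1/t]$ has a basis fixed by $\Gamma$ if and only if, for some integers $a\le b$,
\[\prod_{i=a}^{2b-a}\bigl(\gamma-\chi(\gamma)^i\bigr)\NN\subset q_n^{\,b-a+1}\NN.\]
\end{lem}
\begin{proof}
The module $\NN/q_n^r\NN$ is a lattice in $\NN_n/t^r\NN_n$. So the inclusion says that the $K_n$-linear operator $\gamma$ is semisimple on $\NN_n/t^{b-a+1}\NN_n$, with eigenvalues $\chi(\gamma)^i$ for exponents $i\in[a,2b-a]$.

If there is a fixed basis, then $\gamma$ is semisimple on every $\NN_n/t^r\NN_n$, with integer exponents. It suffices to choose $[a,b]$ containing the exponents on $\NN_n/t\NN_n$.

Conversely, the inclusion forces the exponents on $\NN_n/t\NN_n$ to lie in $[a,b]$. An eigenbasis lifts modulo $t^{b-a+1}$ by semisimplicity. It then lifts to $\NN_n$, because the exponents on the later graded pieces exceed $b$. Multiplying by powers of $t$ gives a basis fixed by $\gamma$. Hilbert's Theorem 90 for $K_n/K$ concludes.
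\end{proof}

\begin{lem}\label{cris}
If $K=F$ and $T[1/p]$ is crystalline, then Berger's Wach module $\NN$ of $T$ is a logarithmic Wach module in $\D(T)$.
\end{lem}
\begin{proof}
By \cite{Ber04}, $\NN$ spans $\D(T)$, the action of $\Gamma$ on $\NN/X\NN$ is trivial, and $P\in\GL_d(S[1/q])$. This gives (W1) and (W3). Since $\Gamma$ acts by $\chi^j$ on $X^j\NN/X^{j+1}\NN$, the module $K[[X]]\otimes\NN$ has a fixed basis. Now $\varphi$ maps $K[[X]]$ to $\OO_1$, and it sends this basis to a fixed basis of $\NN_1[1/t]$.
\end{proof}

\subsection{The Wach module of a semi-stable representation}
Let $V=T[1/p]$ be semi-stable of dimension $d$, and let $D=\Dst(V)$. Put $\nu=-\frac{p-1}pN$, and extend it linearly to any scalar extension of $D$. Set
\[y'=\exp(-\ell\nu)y\quad(y\in D),\qquad M(D)=\exp(-\ell\nu)(\RR^+\otimes_FD).\]
Under the comparison of Theorem \ref{Berger}, the operator $\frac d{d\ell}$ on the right corresponds to $\frac d{d\ell}\otimes1+\nu$ on the left. Taking kernels gives
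\begin{equation}\label{generic}
\RR[1/t]\otimes M(D)=\RR[1/t]\otimes\D^\dagger(T).
\end{equation}
From the formulas for $\gamma(\ell)$ and $\varphi(\ell)$, and from $\nu\varphi=p\varphi\nu$, we get
\begin{equation}\label{actions}
\gamma(y')=\exp\Bigl(-\log\frac{\gamma(X)}X\,\nu\Bigr)y',\qquad\varphi(y')=\exp(-\LL\nu)(\varphi y)'.
\end{equation}
The first formula shows that $\Gamma$ preserves $M(D)$.

Expansion at $\pp_m$ identifies $M(D)_m$ with $\OO_m\otimes_FD$, compatibly with $\Gamma$ and $\varphi$. Define
\begin{equation}\label{def}
\begin{gathered}
\MM(V)=\{x\in M(D)[1/\lambda]:\ x\in\FF_m\text{ for all }m\ge1\},\\
\NN(T)=\MM(V)\cap\D^\dagger(T).
\end{gathered}
\end{equation}

\begin{prop}\label{existence}
$\NN(T)$ is a logarithmic Wach module in $\D(T)$, and $\RR^+\otimes\NN(T)=\MM(V)$.
\end{prop}
\begin{proof}
If the jumps of the filtration lie in $[-h,h]$, then Lemma \ref{modif} applies with this $h$. So $\MM(V)$ is free of rank $d$ and $\MM(V)_m=\FF_m$.

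By \eqref{generic}, the transition matrix between bases of $\MM(V)$ and $\D^\dagger(T)$ lies in $\GL_d(\RR[1/t])$. By Theorem \ref{Berger} it lies in $\GL_d(\OO_m)$ for large $m$, hence in $\GL_d(\RR)$. By Lemma \ref{glue}, $\NN(T)$ is free of rank $d$ and spans $\MM(V)$ and $\D^\dagger(T)$. It is $\Gamma$-stable because both of these modules are.

Since $\lambda(0)=1$, we have $(\NN(T)/\pi)[1/p]=M(D)/\pi$. By \eqref{actions}, an element $\gamma\in\Gamma^0$ acts there by $\exp(-\log\chi(\gamma)\,\nu)$. This proves (W1). A basis of $D$ provides the fixed bases required by (W2).

Let $(y_i)$ be a basis of $D$, and let $\Phi$ be the matrix of $\varphi$ in it. Let $U\in\GL_d(\RR^+[1/\lambda])$ express a basis of $\NN(T)$ in terms of $(y_i')$. By \eqref{actions},
\begin{equation}\label{P}
P=U^{-1}\exp(-\LL\nu)\,\Phi\,\varphi(U).
\end{equation}
As $\varphi(\lambda)=p\lambda/q$, the matrices $P^{\pm1}$ are meromorphic on $\CC_n$, with poles at most at the points $\pp_{m+1}$, $m\ge n$. At such a point, the basis of $\NN(T)$ and its image under $\varphi$ are both bases of $\FF_{m+1}$, since $\varphi(\FF_m)$ generates $\FF_{m+1}$. So there are no poles, and (W3) holds.
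\end{proof}

\subsection{The equivalence of categories}

\begin{prop}\label{converse}
Let $T$ be any $\Z_p$-representation, and let $\NN$ be a logarithmic Wach module in $\D(T)$. Then $V=T[1/p]$ is semi-stable and $\NN=\NN(T)$.
\end{prop}
\begin{proof}
Let $d$ be the rank. By (W3) and Theorem \ref{CC}, we have $\A_K^\dagger\otimes\NN=\D^\dagger(T)$. By (W3) again, for $m\ge n$ Frobenius induces a $\Gamma$-equivariant isomorphism
\begin{equation}\label{step}
\OO_{m+1}\otimes_{\varphi,\OO_m}\NN_m\simeq\NN_{m+1}.
\end{equation}

\emph{Step 1: removing the singularities at the $\pp_m$.}
By (W2) and \eqref{step}, every $\NN_m[1/t]$ has a fixed basis. Let $\Lambda_m$ be its $\OO_m$-span. It does not depend on the fixed basis, because $\OO_m[1/t]^\Gamma\subset\OO_m$. We have $\Lambda_m=\NN_m$ for $m<n$, and $\varphi(\Lambda_m)$ generates $\Lambda_{m+1}$ for $m\ge n$. Hence $t^h\NN_m\subset\Lambda_m\subset t^{-h}\NN_m$ with $h$ independent of $m$.

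Lemma \ref{modif} gives a free $\Gamma$-stable $\RR^+$-module $M$ with $M[1/\lambda]=\RR^+[1/\lambda]\otimes\NN$ and $M_m=\Lambda_m$. The matrix of $\varphi$ in a basis of $M$ lies in $\GL_d(\RR[1/t])$, and in $\GL_d(\OO_m)$ for $m>n$. It therefore lies in $\GL_d(\RR)$.

\emph{Step 2: the connection.}
The Lie algebra of $\Gamma$ acts on $\RR^+\otimes\NN$ through $\nabla=\log\gamma/\log\chi(\gamma)$. The series converges on any closed subdisc for $\gamma$ close enough to $1$ (see \cite[\S5.1]{Ber02} or \cite[\S2.1]{KR09}). On functions,
\[\nabla=t(1+X)\frac d{dX}=\frac{(1+X)\lambda}e\,\pi\frac d{d\pi}.\]
Since $\Lambda_m$ has a fixed basis, $\nabla\Lambda_m\subset t\Lambda_m$. Hence $\delta=e(1+X)^{-1}\lambda^{-1}\nabla$ preserves $M$.

The operator $\delta$ is a derivation over $\pi\frac d{d\pi}$. It is nilpotent on $M/\pi M=(\NN/\pi\NN)[1/p]$ by (W1). Frobenius commutes with $\nabla$ and fixes $dt/t$, so by Step 1 it is a Frobenius structure on $\RR\otimes M$. Lemma \ref{transfer} gives $M=\RR^+\otimes_{F'}M^0$.

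\emph{Step 3: semi-stability.}
Extend $\delta$ to $M[\ell]=\RR^+[\ell]\otimes M$ by $\delta(\ell)=e$. The elements
\[\sum_{j\ge0}\frac{(-\ell/e)^j}{j!}\,\delta^j(v),\qquad v\in M^0,\]
are killed by $\delta$. They form an $F'$-space $D'$ with $M[\ell]=\RR^+[\ell]\otimes_{F'}D'$. The kernel of $\delta$ on $\RR^+[\ell]$ is $F'$, so $D'=M[\ell]^{\nabla=0}$. In particular $D'$ is $\Gamma$-stable.

Reduction modulo $\pi$ embeds $D'$ equivariantly in the part of degree less than $d$ of $F'[\ell]\otimes M/\pi M$, where $\gamma(\ell)=\ell+\log\chi(\gamma)$. By (W1), $\Gamma^0$ acts unipotently on this space. A continuous unipotent action of $\Gamma^0$ is given by $\gamma=\exp(\log\chi(\gamma)\nabla)$. Hence $\Gamma^0$ acts trivially on $D'$.

By Hilbert's Theorem 90, $D=(D')^\Gamma$ has dimension $d$ over $F$. Theorem \ref{Berger} shows that $V$ is semi-stable and $D=\Dst(V)$. Taking the kernel of $\frac d{d\ell}$ in $M[\ell]=\RR^+[\ell]\otimes_FD$ gives $M=M(D)$.

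\emph{Step 4: uniqueness.}
Each $\NN_m$ is now a lattice in $M(D)_m[1/t]=\OO_m[1/t]\otimes_FD$. For $m<n$ we have $\NN_m=M_m=\FF_m$. For large $m$ we have $\NN_m=\FF_m$ by Theorem \ref{Berger}.

Let $U\in\GL_d(\RR^+[1/\lambda])$ express a basis of $\NN$ in terms of $(y_i')$. Formula \eqref{P} holds in $\RR[1/t]$, hence on all of $\CC_n$ by analytic continuation. So the map \eqref{step} is induced by $\varphi\otimes\varphi$ on $\OO_m[1/t]\otimes_FD$. By faithful flatness, $\NN_{m+1}=\FF_{m+1}$ implies $\NN_m=\FF_m$ when $m\ge n$.

Thus $\NN_m=\FF_m$ for all $m$, and $\RR^+\otimes\NN=\MM(V)$. Since $\RR^+\cap\A_K^\dagger=S$, we conclude that $\NN=\MM(V)\cap\D^\dagger(T)=\NN(T)$.
\end{proof}

\begin{thm}\label{main}
Suppose that $K_n/F_n$ is tamely ramified, and let $T$ be a $\Z_p$-representation of $G_K$. Then $T[1/p]$ is semi-stable if and only if there is a logarithmic Wach module in $\D(T)$, and this module is unique.

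The functor $T\mapsto\NN(T)$ is an equivalence from lattices in semi-stable representations to logarithmic Wach modules. It is compatible with tensor products and duals, and has quasi-inverse $\NN\mapsto(\A\otimes_S\NN)^{\varphi=1}$.
\end{thm}
\begin{proof}
The first assertion is Propositions \ref{existence} and \ref{converse}. The construction \eqref{def} is functorial in $T$, so the equivalence follows from Theorem \ref{CC}. Compatibility with tensor products and duals follows from uniqueness.
\end{proof}

\begin{rmq}
None of the three conditions can be dropped. Take $K=F$. If $T$ is the unipotent representation of rank two defined by $\log\chi$, then $S\otimes T$ fails only (W2). If $p$ is odd and $T$ is a non-trivial character of $\Gal(K_1/K)$, then $S\otimes T$ fails only (W1). Neither representation is semi-stable. Finally, $q\NN(T)$ fails only (W3) whenever $\NN(T)\neq0$ is defined.
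\end{rmq}

\subsection{The filtered $(\varphi,N)$-module}
For $V=T[1/p]$ semi-stable, put $\NN(V)=\NN(T)[1/p]$. By \eqref{def} it does not depend on $T$.

\begin{thm}\label{monodromy}
We have $\Dst(V)=(\RR^+[1/\lambda,\ell]\otimes\NN(V))^\Gamma$. Reduction modulo $(\pi,\ell)$ gives an isomorphism
\[F'\otimes_F\Dst(V)\simeq\NN(V)/\pi\NN(V),\]
under which $\gamma\in\Gamma$ acts by $\gamma\otimes\exp\bigl(\frac{p-1}p\log\chi(\gamma)\,N\bigr)$. In particular, $V$ is crystalline if and only if $\Gamma^0$ acts trivially on $\NN(V)/\pi\NN(V)$. In that case, if $K=F$, then $\NN(T)$ is Berger's Wach module.
\end{thm}
\begin{proof}
We have $\RR^+[1/\lambda,\ell]\otimes\NN(V)=\RR^+[1/\lambda,\ell]\otimes_FD$. With Theorem \ref{Berger} this gives the first assertion. The reduction of $y=\exp(\ell\nu)y'$ is the class of $y'$, so the second follows from \eqref{actions}. The last follows from Lemma \ref{cris} and uniqueness.
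\end{proof}

From now on $K=F$. The derivative
\[\LL'=\frac{(1+X)^{p-1}}{\varphi(X)}-\frac1X\]
has non-zero residues at $0$ and at $\zeta_p-1$. It follows that $\LL$ is transcendental over $\Frac\RR^+$. Indeed, differentiating a minimal equation $\LL^r+a\LL^{r-1}+\dots=0$ would give $r\LL'=-a'$, and $a'$ has no residues.

By \eqref{P}, for $x\in\NN(V)$ the element $\varphi(x)$ is therefore, in a unique way, a polynomial in $\LL$ with coefficients in $\RR^+[1/\lambda]\otimes\NN(V)$. Substituting $-\ell$ for $\LL$ defines
\[\varphi_0:\NN(V)\longrightarrow\RR^+[1/\lambda,\ell]\otimes\NN(V).\]
This discards the singular term in the formal identity $\LL=\frac1p\log\varphi(X)-\log X$. Expanding at $\pp_1$, we put
\[\Fil^i\NN(V)=\{x\in\NN(V):\ \varphi_0(x)\in q^i\NN(V)_1\}.\]
If $V$ is crystalline, then $\varphi_0=\varphi$ and this is Berger's filtration.

\begin{thm}\label{filtered}
Under the isomorphism $\Dst(V)\simeq\NN(V)/X\NN(V)$, Frobenius is the reduction of $\varphi_0$ modulo $(X,\ell)$, and $\Fil^i\Dst(V)$ is the image of $\Fil^i\NN(V)$.
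\end{thm}
\begin{proof}
Write $x=\sum_jf_jy_j'$ with $f_j\in\RR^+[1/\lambda]$. By \eqref{actions},
\[\varphi_0(x)=\sum_j\varphi(f_j)\exp(\ell\nu)(\varphi y_j)'=\sum_j\varphi(f_j)\varphi(y_j).\]
This proves the first assertion. It also gives
\[(\iota_1\otimes\varphi^{-1})\varphi_0(x)=\sum_jf_j(\exp(t)-1)\,y_j=:\hat x\in K[[t]]\otimes D.\]
Write $\hat x=\sum_{r\ge0}t^rx_r$, so that $x_0$ is the class of $x$ in $D$. Since $\NN(V)_1=\FF_1$, we have $x\in\Fil^i\NN(V)$ if and only if $x_r\in\Fil^{i-r}D$ for all $r$. In particular the image of $\Fil^i\NN(V)$ lies in $\Fil^iD$.

Conversely, let $y\in\Fil^iD$, and choose $r\geq1$ with $\Fil^{i-r}D=D$. The map $x\mapsto\hat x$ identifies $\NN(V)/X^r$ with $(K[[t]]/t^r)\otimes D$. So there is $x$ with $\hat x\equiv y\pmod{t^r}$. This $x$ lies in $\Fil^i\NN(V)$ and lifts $y$.
\end{proof}

\section{Applications}

We keep $K=F$. We first show that the annulus in Theorem \ref{A} is optimal, and identify the representations of \cite{TR12} within our category.

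\begin{cor}
Let $V$ be semi-stable and non-zero, and let $P$ be the matrix of $\varphi$ in a basis of $\NN(V)$.
\begin{enumerate}[(i)]
\item The degree of $P$ in $\LL$ is the largest $j$ with $N^j\ne0$.
\item If $V$ is not crystalline, $P$ has no meromorphic continuation to $|\zeta_p-1|\le|X|<1$.
\item $V$ is naive if and only if $(\partial P/\partial\LL)P^{-1}$ has at most simple poles on the disc.
\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from \eqref{P}. If $P$ had a continuation, so would the unipotent matrix $\exp(-\LL\nu)$ and its logarithm. For $\nu\ne0$ this contradicts the non-zero residue of $\LL'$ at $\zeta_p-1$, which proves (ii).

Finally, $(\partial P/\partial\LL)P^{-1}=-U^{-1}\nu U$. Its poles are at most simple exactly when $t\nu\FF_m\subset\FF_m$ for all $m$. By the definition of $\FF_m$, this means $N\Fil^iD\subset\Fil^{i-1}D$ for all $i$.
\end{proof}

We turn to Theorem \ref{C}. For a representation $W$, put $\D^+(W)=(\B^+\otimes W)^{H_K}$. We use two known facts.
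\begin{itemize}
\item The module $\D^+(W)$ is finite free over $\B_K^+$, and $\B_K\otimes\D^+(W)\to\D(W)$ is injective \cite[\S B.1]{Fon90}.
\item If $\D^+(W)$ contains a $\Gamma$-stable submodule $M$ of rank $\dim W$, and $\Gamma$ acts on $M/XM$ by a power of $\chi$, then $W$ is crystalline \cite{Wac96}.
\end{itemize}
The idea of looking for a crystalline representation inside a tensor product of $V$ with an auxiliary representation comes from \cite{TR12}. There the auxiliary factor is a symmetric power of the representation of the Tate curve. Here we build it from $\NN$.

\begin{proof}[Proof of Theorem \ref{C}]
Assume (ii), and let $(V_2^j)_j$ be the filtration of $V_2$. Put
\[\NN'=\sum_jX^{-j}\B_K^+\otimes V_2^j.\]
This module is $G_K$-stable with trivial action modulo $X$, and $\varphi(\NN')\subset\NN'[1/q]$. For large $h$, the module $X^h\NN(V_1)\otimes\NN'$ is $\varphi$-stable and lies in $\B^+\otimes V_1\otimes V_2$. Its image in $\B^+\otimes V$ satisfies (i).

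Now assume (i), or its variant for finite $k$. Let $\rho(g)$ denote the semilinear action of $g\in G_K$ on $\NN$, and let $\chi^h$ be the action modulo $X$.

\emph{Step 1: an integral structure.}
Choose a $G_K$-stable lattice $T\subset V$, and put $M=\NN\cap(\A^+\otimes T)$. Then $M/p^j$ embeds in $(\A/p^j)\otimes T$ for all $j$. Moreover $M/p$ embeds in $\E^+\otimes T$, where $\E^+$ is the ring of integers of the separable closure of $\E_K$.

Elements of $M$ that are independent modulo $p$ are independent. So $M/p$ has finite rank over $k[[X]]$. Its coordinates then lie in the ring of integers of a finite extension of $\E_K$, so $M/p$ is finite free. Lifting a basis shows that $M$ is finite free over $\A_K^+$, because $M$ is $p$-adically separated.

Each $M/p^j$ therefore lies in $(\A_{K'}/p^j)\otimes T$ for some finite Galois extension $K'/K$. Hence $H_K$ acts on it through a finite quotient, and $G_K$ acts continuously for the $X$-adic topology. In particular $G_K$ acts continuously on each $\NN/X^i\NN$.

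\emph{Step 2: finiteness.}
Let $\fB\subset\End_{\B_K^+}(\NN)$ be the $\Q_p$-span of $\rho(H_K)$. It is an algebra, and we claim that it has finite dimension.

Suppose first that $\NN$ is $\varphi$-stable. The elements $(1+X)^i$, for $0\le i<p$, form a basis of $\B$ over $\varphi(\B)$ and of $\B_K^+$ over $\varphi(\B_K^+)$. So $\varphi^*\NN\to\NN$ is injective, and the matrix of $\varphi$ is invertible over $\B_K$. Since $\B_K^{\varphi=1}=\Q_p$, the endomorphisms commuting with $\varphi$ form a finite-dimensional $\Q_p$-space. This space contains $\fB$.

Suppose instead that $k$ is finite, and put $\fB_0=\fB\cap\End(M)$. By Step 1, each element of $\fB_0/p\subset\End(M/p)$ has a finite orbit under conjugation by $G_K$. A subgroup of finite index in $G_K$ has fixed field $k$ in $\E_K$. So $k$-independent elements with finite orbits are $\E_K$-independent, and $\fB_0/p$ is finite. As $\fB_0$ is $p$-adically separated, it is finitely generated over $\Z_p$. The claim follows.

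Put $\fB^j=\fB\cap X^j\End(\NN)$. These ideals vanish for large $j$, so $\fB$ embeds in some $\End(\NN/X^j\NN)$. Conjugation by $G_K$ on $\fB$ is therefore continuous, and so is $\rho:H_K\to\fB$. Conjugation acts on $\fB^j/\fB^{j+1}$ by $\chi^j$. Also $\rho(H_K)\subset1+\fB^1$.

\emph{Step 3: an action of $\Gamma$.}
Fix $g_0\in G_K$ with $\chi(g_0)$ of infinite order, and let $\alpha$ be conjugation by $\rho(g_0)$. For $g\in G_K$, put $c_g=\rho(g_0gg_0^{-1}g^{-1})\in1+\fB^1$. For $b\in\fB^1$, the operator $(1+b)\rho(g)$ commutes with $\rho(g_0)$ if and only if
\[b-\alpha(b)c_g=c_g-1.\]
The left side is linear in $b$, and induces multiplication by $1-\chi(g_0)^j\ne0$ on $\fB^j/\fB^{j+1}$. So there is a unique solution $b_g$, and it depends continuously on $g$.

Put $\sigma(g)=(1+b_g)\rho(g)$. By uniqueness, $\sigma$ is a semilinear action of $G_K$ on $\NN$ which is trivial on $H_K$. It is given by $\chi^h$ modulo $X$.

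\emph{Step 4: conclusion.}
Let $V_2$ be $\fB$ with the action $g*b=\rho(g)\,b\,\sigma(g)^{-1}$. This action is continuous, and the filtration $(\fB^j)$ shows that $V_2$ is of Tate type. Put $W=\Hom(V_2,V)$, and define
\[\beta:\NN\to\B^+\otimes W,\qquad\beta(x)=(b\mapsto bx).\]
The definitions give $g\beta(x)=\beta(\sigma(g)x)$. Hence $\beta(\NN)\subset\D^+(W)$.

The module $M'=\sum_{j\ge0}\B_K^+\varphi^j(\beta(\NN))$ lies in $\D^+(W)$, so it is finite free. It is stable under $\varphi$ and $\Gamma$. Since $X$ divides $\varphi(X)$, the group $\Gamma$ acts on $M'/XM'$ by $\chi^h$. Thus $\B_K\otimes M'=\D(V_1)$ for a subrepresentation $V_1\subset W$, and $V_1$ is crystalline by Wach's theorem.

Let $V'$ be the image of the evaluation map $V_1\otimes V_2\to V$. Since $x=\beta(x)(1)$, we have $\NN\subset\B\otimes V'$. As $\NN$ spans $\B\otimes V$, this forces $V'=V$.
\end{proof}

\begin{cor}
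If $V$ satisfies condition (i) of Theorem \ref{C}, all its Jordan--H\"older factors are crystalline.
\end{cor}
\begin{proof}
They are Tate twists of Jordan--H\"older factors of $V_1$.
\end{proof}

\begin{exe}
Naive representations satisfy the conditions of Theorem \ref{C}, by \cite{TR12}. Representations satisfying these conditions are semi-stable, by (ii). Both inclusions are strict.

First let $D$ have basis $y_0,y_1,y_2$, with $\varphi y_i=p^iy_i$, $Ny_2=y_1$, $Ny_1=y_0$ and $Ny_0=0$. Give it jumps $0,1,2$, with $\Fil^2=Ky_2$ and $\Fil^1=Ky_2+K(y_0+y_1)$. The corresponding representation is of Tate type. It is not naive, since $Ny_2\notin\Fil^1$.

Next let $D$ have basis $y_0,y_1$, with $\varphi y_i=p^{i+1}y_i$, $Ny_1=y_0$ and $Ny_0=0$. Give it jumps $0,3$, with $\Fil^3=Ky_1$. Then $t_H(D)=t_N(D)=3$. The only proper non-zero subobject is $Ky_0$, for which $t_H=0<t_N=1$. So $D$ corresponds to an irreducible semi-stable representation which is not crystalline. It has no $\varphi$-stable Wach module over any extension $L$, while Theorem \ref{A} applies to each of its lattices.
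\end{exe}

\begin{thebibliography}{Wac96}

\bibitem[AB26]{AB} Abhinandan and D.~Benois, \emph{Log-crystalline representations and $(\varphi,\Gamma)$-modules}, arXiv:2609.11266.

\bibitem[Ben11]{Ben11} D.~Benois, \emph{A generalization of Greenberg's $\mathcal L$-invariant}, Amer. J. Math. \textbf{133} (2011), 1573--1632.

\bibitem[Ber02]{Ber02} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. \textbf{148} (2002), 219--284.

\bibitem[Ber04]{Ber04} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem[Ber08]{Ber08} L.~Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque \textbf{319} (2008), 13--38.

\bibitem[CC98]{CC98} F.~Cherbonnier and P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998), 581--611.

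\bibitem[Col99]{Col99} P.~Colmez, \emph{Repr\'esentations cristallines et repr\'esentations de hauteur finie}, J. Reine Angew. Math. \textbf{514} (1999), 119--143.

\bibitem[DL21]{DL} H.~Du and T.~Liu, \emph{A prismatic approach to $(\varphi,\hat G)$-modules and $F$-crystals}, arXiv:2107.12240.

\bibitem[Fon90]{Fon90} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 249--309.

\bibitem[Gao23]{Gao23} H.~Gao, \emph{Breuil--Kisin modules and integral $p$-adic Hodge theory}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Ked04]{Ked04} K.~S.~Kedlaya, \emph{A $p$-adic local monodromy theorem}, Ann. of Math. \textbf{160} (2004), 93--184.

\bibitem[Ked10]{Ked10} K.~S.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge Stud. Adv. Math. \textbf{125}, Cambridge Univ. Press, 2010.

\bibitem[Kis06]{Kis06} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

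\bibitem[KR09]{KR09} M.~Kisin and W.~Ren, \emph{Galois representations and Lubin--Tate groups}, Doc. Math. \textbf{14} (2009), 441--461.

\bibitem[Laz62]{Laz62} M.~Lazard, \emph{Les z\'eros d'une fonction analytique d'une variable sur un corps valu\'e complet}, Publ. Math. IH\'ES \textbf{14} (1962), 47--75.

\bibitem[Liu10]{Liu10} T.~Liu, \emph{A note on lattices in semi-stable representations}, Math. Ann. \textbf{346} (2010), 117--138.

\bibitem[TR12]{TR12} F.~Tavares Ribeiro, \emph{Sur les repr\'esentations absolument na\"ives et leur module de Wach}, arXiv:1210.2912.

\bibitem[Wac96]{Wac96} N.~Wach, \emph{Repr\'esentations $p$-adiques potentiellement cristallines}, Bull. Soc. Math. France \textbf{124} (1996), 375--400.

\bibitem[Wat24]{Wat} T.~Watanabe, \emph{On the $(\varphi,\Gamma)$-modules corresponding to crystalline representations}, arXiv:2405.19829.

\end{thebibliography}
\end{document}
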